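\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\boxi}{\mbox{\textnormal{box}}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\poset}{\mathcal{P}}

\begin{document}
\title{Boxicity and Poset Dimension: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\poset$ be a finite poset that is neither a chain nor an antichain,
let $G_\poset$ be its comparability graph, and let $\chi$ be the chromatic
number of $G_\poset$. Adiga, Bhowmick and Chandran proved that
$\boxi(G_\poset)/(\chi-1)\le\dim(\poset)\le2\boxi(G_\poset)$. We give
short proofs of both inequalities directly from the definitions. The upper
bound comes from one greedy rule for listing the elements of $\poset$. The
lower bound comes from a $\chi\times\dim(\poset)$ array of interval graphs,
of which only one color class of the checkerboard is needed. This argument
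also strengthens the result, replacing $\chi-1$ by $\chi/2$.
\end{abstract}

\section{Introduction}
All graphs and posets in this note are finite and non-empty, and all
graphs are simple.

\subsection{Boxicity}
A \emph{$k$-box representation} of a graph $G$ gives each vertex a product
of $k$ closed real intervals, so that two distinct vertices are adjacent
exactly when their boxes meet. The least possible $k$ is the
\emph{boxicity} $\boxi(G)$, a parameter due to Roberts \cite{Roberts}.
Complete graphs have boxicity $0$. Two boxes meet exactly when their
intervals meet in every coordinate. Hence, to prove $\boxi(G)\le k$, it is
enough to find $k$ assignments of intervals to the vertices such that
adjacent vertices always get intersecting intervals, and non-adjacent
vertices get disjoint intervals at least once.

\subsection{Poset Dimension}
A \emph{linear extension} of a poset $\poset$ is a listing of its elements
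in which $x$ precedes $y$ whenever $x<y$. A non-empty family of linear
extensions is a \emph{realizer} if $x<y$ holds whenever $x$ precedes $y$
in every member of the family. Thus each incomparable pair occurs in both
orders in a realizer. The \emph{dimension} $\dim(\poset)$, defined by
Dushnik and Miller \cite{DM}, is the least size of a realizer. The
\emph{comparability graph} $G_\poset$ joins two distinct elements when
they are comparable. It is complete exactly when $\poset$ is a chain, that
is, when $\dim(\poset)=1$.

Adiga, Bhowmick and Chandran \cite{ABC} showed how to bound dimension and
boxicity in terms of each other. Their inequalities have become a standard
way of moving results between graphs and posets; see for example
\cite{EW,HMT,SW}.

\section{Our Main Results}
The first two theorems together give the main result of \cite{ABC}, with
an improved lower bound.

\begin{theorem}[\cite{ABC}]\label{thm:upper}
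If $\dim(\poset)>1$, then $\dim(\poset)\le2\boxi(G_\poset)$.
\end{theorem}

The proof in \cite{ABC} shows that the union of $\poset$ with a suitable
interval order is acyclic, by analyzing a shortest cycle and applying
Fishburn's characterization of interval orders \cite{Fishburn}. The
simplest earlier proof that we know is that of Scott and Wood
\cite[Section~2]{SW}. They sort the elements by interval end points. The
resulting orders need not be linear extensions, so they finish by invoking
a characterization of dimension due to F\"uredi and Kahn \cite{FK}. We
also use end points, but as priorities in the usual topological sort
\cite{Kahn}. This produces the realizer itself. The verification is one
chain of two inequalities, and neither characterization is needed.

\begin{theorem}\label{thm:lower}
Every poset $\poset$ satisfies
\[
\boxi(G_\poset)\le\floor{\frac{\chi(G_\poset)\dim(\poset)}{2}}.
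\]
In particular, if $\chi(G_\poset)>1$, then
$\dim(\poset)\ge\boxi(G_\poset)/(\chi(G_\poset)-1)$.
\end{theorem}

The second assertion is the lower bound of \cite{ABC}. It follows from the
first because $\chi/2\le\chi-1$ for $\chi\ge2$. The only earlier proof
that we know is the original one. It builds an array of interval graphs,
defines one of them by an exceptional rule, and checks five cases for
edges and three for non-edges. We keep the coloring and the basic interval
assignment of \cite{ABC}. What is new is a single criterion,
(\ref{eq:sep}) below, for two intervals to be disjoint, and a parity rule
for choosing which interval graphs to keep. These remove the exceptional
graph and all the cases for edges, and they give the better constant.

A further result of \cite{ABC} applies to an arbitrary graph $G$. Let
$A=\{u_A:u\in V(G)\}$ and $B=\{u_B:u\in V(G)\}$ be disjoint copies of
$V(G)$. The poset $\poset_c$ on $A\cup B$ has $u_A<v_B$ when $u$ and $v$
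are equal or adjacent, and has no other strict relations. Its
comparability graph is the \emph{extended double cover} of $G$.

\begin{theorem}\label{thm:cover}
Every graph $G$ satisfies $\boxi(G)\le\dim(\poset_c)\le2\boxi(G)+2$.
\end{theorem}

This contains the bounds $\boxi(G)/2\le\dim(\poset_c)\le2\boxi(G)+4$ of
\cite{ABC}. It follows from known arguments, which we assemble in
Section~\ref{sec:cover} for completeness.

\subsection{Consequences}
\subsubsection{Height-2 posets:}
If $\chi(G_\poset)=2$ and $\poset$ is not a chain, then
Theorems~\ref{thm:upper} and~\ref{thm:lower} give the frequently used
bounds $\boxi(G_\poset)\le\dim(\poset)\le2\boxi(G_\poset)$ of \cite{ABC}.

\subsubsection{Tightness of the original lower bound:}
It is asked in \cite{ABC} whether the bound
$\dim(\poset)\ge\boxi(G_\poset)/(\chi-1)$, where $\chi=\chi(G_\poset)$,
can be tight for posets of dimension $d\ge3$. For $\chi\ge3$ it cannot,
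even after rounding up. Indeed, in this range
\[
\frac{\chi d}{2}=(\chi-1)(d-1)+1-\frac{(\chi-2)(d-2)}{2}
\le(\chi-1)(d-1)+\frac12,
\]
so Theorem~\ref{thm:lower} gives $\boxi(G_\poset)/(\chi-1)\le d-1$. For
$\chi=2$ the old and new bounds coincide, and we leave that case aside.

\section{Notations}
We write $[n]=\{1,\ldots,n\}$. Between elements of a poset, $<$ and $\le$
always refer to the poset, while ``precedes'' refers to a listing. When an
assignment of intervals is fixed, the interval of $x$ is $[l(x),r(x)]$.
The intervals of $x$ and $y$ meet exactly when $l(x)\le r(y)$ and
$l(y)\le r(x)$. To \emph{reflect} the assignment is to replace every
$[l(x),r(x)]$ by $[-r(x),-l(x)]$. This does not change which intervals
meet.

\section{Proof of Theorem \ref{thm:upper}}
Take a $k$-box representation of $G_\poset$, where
$k=\boxi(G_\poset)\ge1$, and consider the intervals in one coordinate.
List the elements of $\poset$ by repeating the following step.
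\begin{quote}
\emph{Among the minimal elements of the subposet not yet listed, take one
whose left end point is smallest.}
\end{quote}
The list is a linear extension, because only minimal elements are taken.
Suppose that $x$ precedes $y$. When $x$ was taken, $y$ was still unlisted,
so some $z\le y$ was a candidate at that step. Then
\[
l(x)\le l(z)\le r(y),
\]
first by the choice of $x$, and then because the intervals of $z$ and $y$
meet. The same rule applied to the reflected intervals gives a second
linear extension, in which $x$ can precede $y$ only if $l(y)\le r(x)$.

Do this in each coordinate. If $x$ precedes $y$ in all $2k$ linear
extensions, then their intervals meet in every coordinate. So $x$ and $y$
are comparable, and since $x$ precedes $y$, we have $x<y$. The $2k$ linear
extensions therefore form a realizer. \qed

\subsection{Tight Example for Theorem \ref{thm:upper}}
As noted in \cite{ABC}, the factor $2$ cannot be lowered. For even $n$,
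take elements $a_1,\ldots,a_n,b_1,\ldots,b_n$, with $a_i<b_j$ for $i\ne j$
as the only strict relations. This poset has dimension $n$ \cite{DM}, and
its comparability graph has boxicity $n/2$ \cite{CDS}.

\section{Proof of Theorem \ref{thm:lower}}
Put $\chi=\chi(G_\poset)$ and $d=\dim(\poset)$. Chains give boxicity $0$,
so assume $d\ge2$. Let $\poset$ have $n$ elements, fix a realizer of size
$d$, and let $\pi_j(x)\in[n]$ be the position of $x$ in its $j$th member.
Let $c(x)$ be the largest size of a chain with top element $x$. Chains are
cliques of $G_\poset$, so $c(x)\in[\chi]$. Also, $x<y$ implies
$c(x)<c(y)$.

For $(i,j)\in[\chi]\times[d]$, let $I_{ij}$ be the assignment that gives
$x$ the interval
\[
[l(x),r(x)]=
\begin{cases}
[\pi_j(x),\,n] & \text{if } c(x)<i,\\
[\pi_j(x),\,\pi_j(x)] & \text{if } c(x)=i,\\
[1,\,\pi_j(x)] & \text{if } c(x)>i.
\end{cases}
\]
The inequality $r(x)<l(y)$ is impossible when $r(x)=n$ or $l(y)=1$. Hence
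in $I_{ij}$,
\begin{equation}\label{eq:sep}
r(x)<l(y)\quad\Longleftrightarrow\quad
\pi_j(x)<\pi_j(y)\ \text{ and }\ c(y)\le i\le c(x).
\end{equation}
Keep only the $\floor{\chi d/2}$ assignments $I_{ij}$ with $i+j$ odd. We
show that they represent $G_\poset$.

If $x$ and $y$ are distinct and comparable, then $\pi_j$ and $c$ order
them strictly in the same way. So the right side of (\ref{eq:sep}) fails
for both $(x,y)$ and $(y,x)$, and their intervals always meet.

If $x$ and $y$ are incomparable, name them so that $c(y)\le c(x)$.
\begin{itemize}
\item If $c(y)<c(x)$, choose $j$ with $\pi_j(x)<\pi_j(y)$, and then choose
$i\in\{c(y),c(y)+1\}$ with $i+j$ odd.
\item If $c(y)=c(x)$, let $i$ be this common value and choose
$j\in\{1,2\}$ with $i+j$ odd. Exchange the names $x$ and $y$ if necessary,
so that $\pi_j(x)<\pi_j(y)$.
\end{itemize}
In either case $I_{ij}$ was kept, and by (\ref{eq:sep}) it gives $x$ and
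$y$ disjoint intervals. \qed

\subsection{Tight Example for Theorem \ref{thm:lower}}
The two-dimensional example of \cite{ABC} attains the new bound with no
rounding. Stack $h$ antichains of size two, each entirely below the next.
The dimension is $2$, since a linear extension and the one obtained by
reversing each antichain form a realizer. The comparability graph is
complete $h$-partite, with chromatic number $h$ and boxicity $h$
\cite{Roberts}. So $\chi/2$ cannot be replaced by any smaller function of
$\chi$.

\section{Dimension of the Extended Double Cover}\label{sec:cover}
Here we prove Theorem~\ref{thm:cover}. The argument for the first
inequality is that of Scott and Wood \cite[Section~2]{SW}. For the second,
we split each interval graph into two one-sided conditions, as Chatterjee
and Ghosh \cite{CG} do for Ferrers dimension, and then reverse the pairs
inside $A$ and inside $B$ in the standard way.

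\paragraph{$\boxi(G)\le\dim(\poset_c)$:}
Let $\pi_1,\ldots,\pi_d$ be the position functions of a smallest realizer
of $\poset_c$. Since $u_A<u_B$, we may give each vertex $u$ the box
$\prod_{j=1}^d[\pi_j(u_A),\pi_j(u_B)]$. The boxes of distinct vertices $u$
and $v$ meet exactly when $u_A$ precedes $v_B$ and $v_A$ precedes $u_B$ in
every member of the realizer. This says that $u_A<v_B$ and $v_A<u_B$, that
is, that $u$ and $v$ are adjacent.

\paragraph{$\dim(\poset_c)\le2\boxi(G)+2$:}
Take a $k$-box representation of $G$ with $k=\boxi(G)$. In each
coordinate, sort $A\cup B$ by increasing key, where $u_A$ has key $l(u)$
and $u_B$ has key $r(u)$, and ties are broken in favor of $A$. Then $u_A$
precedes $v_B$ exactly when $l(u)\le r(v)$. Do the same with the reflected
intervals. Now $u_A$ precedes $v_B$ in all $2k$ lists exactly when the
boxes of $u$ and $v$ meet, that is, when $u_A<v_B$. In particular, the
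lists are linear extensions. Add two lists that put all of $A$ before all
of $B$ and that are opposite to each other inside $A$ and inside $B$.
Every incomparable pair now occurs in both orders, so the $2k+2$ lists
form a realizer. \qed

\end{document}
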